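\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[Divisorial log terminal flops]{On the existence of flops for divisorial log terminal pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\mult}{\operatorname{mult}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}

\begin{document}

\begin{abstract}
We determine exactly when an extremal flopping contraction of a
$\mathbb Q$-factorial divisorial log terminal pair has a flop, in every
dimension. The flop exists if and only if finitely many explicit line bundles
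on the generic fibers of the flopping locus are torsion. In particular, it
exists whenever the first higher direct image of the structure sheaf vanishes.
For an arbitrary log canonical pair, we show that the locus where a divisorial
algebra is not finitely generated is a union of log canonical centers.
We also give examples showing that the existence theorem fails for relative
Picard number two, and for normal crossing pairs that are not divisorial
log terminal.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

Let $f:X\to Z$ be a small projective birational morphism between normal
quasi-projective varieties, and let $\Delta$ and $D$ be $\mathbb Q$-divisors
on $X$. We assume that
\begin{itemize}
\item[(i)] $(X,\Delta)$ is a $\mathbb Q$-factorial divisorial log terminal pair,
\item[(ii)] $K_X+\Delta\equiv_f0$ and $-D$ is $f$-ample, and
\item[(iii)] $\rho(X/Z)=1$.
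\end{itemize}
If $(X,\Delta)$ is kawamata log terminal, then the $D$-flop of $f$ exists by
\cite{bchm}. Flips exist for all log canonical pairs by \cite{birkar} and
\cite{hx}, but flops do not. Koll\'ar constructed a log canonical flopping
contraction without a flop from a non-torsion line bundle on an elliptic curve
\cite[Exercise 96]{kollar-ex}. Fujino worked out this example in
\cite[Example 7.7]{fujino-remarks} and showed that the answer can depend on the
choice of $D$ within its numerical class.

In this paper, we prove that under (i)--(iii) a non-torsion line bundle is the
only possible obstruction, and we identify the line bundles that matter.

Let $S_1,\dots,S_k$ be the irreducible components of $\lfloor\Delta\rfloor$
which are negative on the curves contracted by $f$. By (iii), we have
$$
S_j\equiv_f c_jD
$$
for positive rational numbers $c_j$. The exceptional locus $\Exc(f)$ lies in
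$S_1\cap\dots\cap S_k$. We call an irreducible component $V$ of this
intersection a \emph{contracted stratum} if $V\subset\Exc(f)$, and we write
$V_\eta$ for the generic fiber of $V\to f(V)$. When $k=0$, the intersection
means $X$. Since $f$ is small, there are no contracted strata unless $k\geq2$.

\begin{thm}\label{thm-main}
Assume {\rm(i)--(iii)}. Then the following conditions are equivalent.
\begin{itemize}
\item[(1)] The $D$-flop of $f$ exists.
\item[(2)] For every contracted stratum $V$ and every $j$, we have
$$
(S_j-c_jD)|_{V_\eta}\sim_{\mathbb Q}0.
$$
\item[(3)] For every contracted stratum $V$ and every $j$, we have
$S_j\sim_{\mathbb Q}c_jD$ over a neighborhood of each point of $f(V)$.
\end{itemize}
\end{thm}

Condition (2) involves neither the special fibers of $V\to f(V)$ nor the higher
infinitesimal neighborhoods of $V$. It is often automatic.

\begin{cor}\label{cor-exist}
Assume {\rm(i)--(iii)}. Then the $D$-flop of $f$ exists in each of the
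following cases.
\begin{itemize}
\item[(a)] There is no contracted stratum.
\item[(b)] $H^1(V_\eta,\mathcal O_{V_\eta})=0$ for every contracted stratum $V$.
\item[(c)] $R^1f_*\mathcal O_X=0$.
\item[(d)] $\dim X=3$ and no smooth elliptic curve is a connected component of
$\Exc(f)$.
\end{itemize}
\end{cor}

For arbitrary log canonical pairs, the problem is still decided at finitely
many generic points. The next theorem extends
\cite[Theorem 7.2]{fujino-remarks}, which is the case without log canonical
centers.

\begin{thm}\label{thm-locus}
Let $(X,\Delta)$ be a log canonical pair such that $\Delta$ is a
$\mathbb Q$-divisor, and let $D$ be any $\mathbb Q$-divisor on $X$. Let $U$ be
the largest open subset of $X$ over which
$$
\bigoplus_{m\geq0}\mathcal O_X(\lfloor mD\rfloor)
$$
is a finitely generated $\mathcal O_X$-algebra. Then $X\setminus U$ is a union
of log canonical centers of $(X,\Delta)$.
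\end{thm}

On the other hand, a different obstruction appears as soon as (i) or (iii) is
weakened.

\begin{thm}\label{thm-sharp}
There are small projective birational morphisms $f:X\to Z$ and divisors
$\Delta$ and $D$ satisfying {\rm(ii)} such that $X$ is smooth,
$R^1f_*\mathcal O_X=0$, and the $D$-flop of $f$ does not exist. We can require
either of the following properties.
\begin{itemize}
\item[(a)] $\Delta$ is a reduced simple normal crossing divisor and
$\rho(X/Z)=2$.
\item[(b)] $\Delta$ is a reduced normal crossing divisor and $\rho(X/Z)=1$.
\end{itemize}
\end{thm}

\begin{rem}[Known results]
The $D$-flop is known to exist when $D$ is effective and
$(X,\Delta+\varepsilon D)$ is log canonical for some $\varepsilon>0$; see
\cite{birkar}, \cite{hx}, and \cite[Remark 7.6]{fujino-remarks}. We reduce
Corollary \ref{cor-exist} (a) to the same flip theorem by changing the boundary.
The new part of Theorem \ref{thm-main} concerns the contracted strata. They
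are log canonical centers that lie in every effective divisor numerically
equivalent to $D$ over $Z$.

Theorem \ref{thm-locus} is an application of the extension theorem for good
minimal models of Hacon and Xu \cite[Theorem 1.1]{hx}. It is known when $D$ is
$\mathbb Q$-Cartier at the generic points of all log canonical centers
(cf.~\cite{hashizume}). The examples in Theorem \ref{thm-sharp} use Cutkosky's
idea \cite{cutkosky} of starting from a surface with an irrational nef cone.
\end{rem}

\begin{rem}[Scope]
Several of the other questions in \cite{fujino-remarks} have been answered.
The b-semi-ampleness conjecture is proved in \cite{bfmt} when the boundary is
effective on the generic fiber. Proofs of log abundance and of the log smooth
K\"ahler case of b-semi-ampleness are given in the preprints \cite{oai1} and
\cite{oai2}. The main remaining problem is the termination of flips
\cite[Conjecture 7.1]{fujino-remarks}; see \cite{hashizume2} and \cite{hw} for
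recent progress. We do not prove that conjecture. Our results settle only the
narrower question about flops stated above, and they use none of these recent
works.
\end{rem}

Section \ref{sec2} lists the results that we quote. In Section \ref{sec3}, we
study the contracted strata. Section \ref{sec4} contains the proofs of Theorem
\ref{thm-main}, Corollary \ref{cor-exist}, and Theorem \ref{thm-locus}. The
examples are in Section \ref{sec5}.

All varieties are defined over $\mathbb C$. Our terminology follows \cite{km}.

\section{Preliminaries}\label{sec2}

\begin{say}[Flops]\label{say-flop}
Let $f:X\to Z$ be a small projective birational morphism of normal varieties
such that $-D$ is $f$-ample. The \emph{$D$-flop} of $f$ is a small projective
birational morphism $X^+\to Z$ from a normal variety on which the strict
transform of $D$ is $\mathbb Q$-Cartier and relatively ample. It exists if and
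only if
$$
R(X/Z,D)=\bigoplus_{m\geq0}f_*\mathcal O_X(\lfloor mD\rfloor)
$$
is a finitely generated $\mathcal O_Z$-algebra, and then
$X^+=\Proj_ZR(X/Z,D)$; see \cite[Lemma 6.2 and Corollary 6.4]{km}. Thus its
existence is local on $Z$ and is unchanged when $D$ is replaced with a positive
multiple.

If $Z$ is affine and $L$ is a Cartier divisor on $X$, then
$f_*\mathcal O_X(L)$ is globally generated. Hence $|L|$ is free outside
$\Exc(f)$. We use this repeatedly.
\end{say}

\begin{say}[Log canonical centers]\label{say-centers}
Let $(X,\Delta)$ be a divisorial log terminal pair. Its log canonical centers
are the irreducible components of the intersections of components of
$\lfloor\Delta\rfloor$. They are normal, and the pair is simple normal crossing
at their generic points; see \cite[Theorem 4.16]{kollar-sing}.

The irreducible components of any one such intersection are disjoint. Indeed,
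if two of them met, then their intersection would contain a log canonical
center \cite[Theorem 9.1]{fujino-fund}. This is impossible, because the
intersection of components of $\lfloor\Delta\rfloor$ is smooth at the generic
point of that center.

If $(X,B)$ is log canonical and $G$ is an effective $\mathbb Q$-Cartier divisor
containing no log canonical center, then $(X,B+\varepsilon G)$ is log canonical
for $0<\varepsilon\ll1$.
\end{say}

In the next three theorems, $f:X\to Z$ is a projective morphism of normal
quasi-projective varieties, and $B$ is an effective $\mathbb Q$-divisor such
that $K_X+B$ is $\mathbb Q$-Cartier.

\begin{thm}[{\cite[Theorem 1.1 and Corollary 1.2]{birkar},
\cite[Theorem 1.6 and Corollary 1.8]{hx}}]\label{thm-flip}
If $(X,B)$ is log canonical, $f$ is small and birational, and $-(K_X+B)$ is
$f$-ample, then $R(X/Z,K_X+B)$ is finitely generated.
\end{thm}

\begin{thm}[{\cite[Theorem 4.9]{fg}, \cite[Corollary 1.6]{hx2}}]\label{thm-triv}
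If $(X,B)$ is log canonical and $K_X+B\equiv_f0$, then
$K_X+B\sim_{\mathbb Q}0$ locally over $Z$.
\end{thm}

Let $g:W\to X$ be a log resolution and write $K_W+B_W=g^*(K_X+B)$. The non-lc
ideal of $(X,B)$ is
$$
\mathcal J_{NLC}(X,B)=g_*\mathcal O_W
\bigl(\lceil-B_W^{<1}\rceil-\lfloor B_W^{>1}\rfloor\bigr).
$$

\begin{thm}[{\cite[Theorem 8.1]{fujino-fund}}]\label{thm-van}
If $L$ is Cartier and $L-(K_X+B)$ is $f$-ample, then
$$
R^if_*\bigl(\mathcal J_{NLC}(X,B)\otimes\mathcal O_X(L)\bigr)=0
$$
for every $i>0$.
\end{thm}

\section{Contracted strata}\label{sec3}

In this section, we assume (i)--(iii) and put $n=\dim X$. We use (iii) only
through the fact that every component of $\lfloor\Delta\rfloor$ is numerically
$f$-equivalent to a multiple of $D$. This survives when we shrink $Z$.

We first discard the components of $\lfloor\Delta\rfloor$ other than the $S_j$.

\begin{lem}\label{lem-boundary}
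Assume that $Z$ is affine. Then there is a $\mathbb Q$-divisor $B$ such that
$(X,B)$ is log canonical, $K_X+B\equiv_f0$, and the log canonical centers of
$(X,B)$ contained in $\Exc(f)$ are exactly the contracted strata.
\end{lem}

\begin{proof}
We put $T=\lfloor\Delta\rfloor-\sum_jS_j$. Then $T$ is either numerically
$f$-trivial or ample. In the first case, we put $B=\Delta-T$. In the second
case, we put $B=\Delta-T+\frac1lA$, where $l$ is large and divisible and
$A\in|lT|$ is general. In both cases, $(X,B)$ is log canonical,
$K_X+B\equiv_f0$, and the log canonical centers of $(X,B)$ are those of
$(X,\Delta-T)$. These are the irreducible components of the intersections
$\bigcap_{j\in J}S_j$ with $\emptyset\ne J\subset\{1,\dots,k\}$.

Suppose that such a component lies in $\Exc(f)$. Then it lies in every $S_j$.
Since $(X,\Delta)$ is simple normal crossing at its generic point, we have
$J=\{1,\dots,k\}$. So it is a contracted stratum.
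\end{proof}

\begin{prop}\label{prop-none}
If there is no contracted stratum, then the $D$-flop of $f$ exists.
\end{prop}

\begin{proof}
We may assume that $Z$ is affine. We take $B$ as in Lemma \ref{lem-boundary}, a
positive integer $m$ such that $mD$ is Cartier, and a general $G\in|mD|$. By
\ref{say-flop}, $G$ contains no log canonical center of $(X,B)$. So
$(X,B+\varepsilon G)$ is log canonical for a small rational number
$\varepsilon>0$. The $\mathbb Q$-divisor
$$
-(K_X+B)-\tfrac12\varepsilon mD
$$
is ample. Let $A$ be a general effective $\mathbb Q$-divisor
$\mathbb Q$-linearly equivalent to it. Then $(X,B+\varepsilon G+A)$ is log
canonical and
$$
K_X+B+\varepsilon G+A\sim_{\mathbb Q}\tfrac12\varepsilon mD.
$$
Therefore $R(X/Z,D)$ is finitely generated by Theorem \ref{thm-flip}.
\end{proof}

\begin{say}[Localization]\label{say-local}
Let $V$ be a contracted stratum. By \ref{say-centers}, it is a normal variety of
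dimension $n-k$ and is a connected component of $S_1\cap\dots\cap S_k$. Every
positive-dimensional fiber of $f$ is connected and lies in this intersection.
Since $V\subset\Exc(f)$, it follows that $V$ is a union of positive-dimensional
fibers. Thus
\begin{equation}\label{eq-dim}
V=f^{-1}(f(V))\quad\text{and}\quad\dim f(V)\leq n-k-1.
\end{equation}
The images of the other components of $S_1\cap\dots\cap S_k$ are therefore
disjoint from $f(V)$. After replacing $Z$ with a small affine neighborhood of
any given point of $f(V)$, we have
$$
V=S_1\cap\dots\cap S_k=\Exc(f).
$$
We stay in this situation for the rest of the section.
\end{say}

\begin{lem}\label{lem-lift}
Let $L$ be a Cartier divisor with $L\equiv_f0$, and let $\mathcal I_V$ be the
ideal of $V$ with its reduced structure. Then
$$
H^i(X,\mathcal I_V\otimes\mathcal O_X(L))=0
$$
for every $i>0$.
\end{lem}

\begin{proof}
We take $B$ as in Lemma \ref{lem-boundary} and a general $G\in|mD|$, where $mD$
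is Cartier. Since $G$ is negative on the contracted curves, it contains $V$. By
\ref{say-flop}, it contains no other log canonical center of $(X,B)$.

Let $g:W\to X$ be a log resolution of $(X,B+G)$ on which there is a divisor of
discrepancy $-1$ for $(X,B)$ with center $V$. Let $F$ be the sum of all such
divisors on $W$. We write $K_W+\Theta=g^*(K_X+B+\varepsilon G)$ for a rational
number $0<\varepsilon\ll1$. Then $\lfloor\Theta^{>1}\rfloor=F$. The divisor
$\lceil-\Theta^{<1}\rceil$ is effective and $g$-exceptional, and it has no
component in common with $F$. Hence
$$
\mathcal J_{NLC}(X,B+\varepsilon G)=\mathcal I_V.
$$
Since $L-(K_X+B+\varepsilon G)\equiv_f-\varepsilon mD$ is $f$-ample and $Z$ is
affine, the assertion follows from Theorem \ref{thm-van}.
\end{proof}

The next proposition passes from the generic fiber of $V$ to all of $X$.

\begin{prop}\label{prop-torsion}
Let $L$ be a $\mathbb Q$-divisor such that $L\equiv_f0$ and
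$L|_{V_\eta}\sim_{\mathbb Q}0$. Then $L\sim_{\mathbb Q}0$ locally over $Z$.
\end{prop}

\begin{proof}
We may assume that $L$ is Cartier and that $L|_{V_\eta}\sim0$. Since $f(V)$ is
affine, $\mathcal O_V(L)$ has a nonzero global section. By Lemma
\ref{lem-lift}, this section extends to $X$. So $V$ is not contained in the base
locus of $|L|$, and $|L|$ is free outside $V$ by \ref{say-flop}.

Let $B$ be as in Lemma \ref{lem-boundary}. The only log canonical center of
$(X,B)$ contained in $V$ is $V$ itself. Thus a general $\Gamma\in|L|$ contains
no log canonical center of $(X,B)$, and $(X,B+\varepsilon\Gamma)$ is log
canonical for a small rational number $\varepsilon>0$. We apply Theorem
\ref{thm-triv} to $(X,B)$ and to $(X,B+\varepsilon\Gamma)$, and subtract. This
gives $\varepsilon L\sim_{\mathbb Q}0$ locally over $Z$.
\end{proof}

\begin{say}[A weighted blow-up]\label{say-blowup}
We choose a positive integer $m$ such that $mD$ and all the divisors
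$$
N_j=\frac m{c_j}S_j
$$
are Cartier. Let $\pi:Y\to X$ be the normalized blow-up of the ideal
$\mathfrak a=\sum_j\mathcal O_X(-N_j)$. We write
$\mathfrak a\cdot\mathcal O_Y=\mathcal O_Y(-E)$ and put
$$
H_j=\pi^*N_j-E,\qquad M=\pi^*(mD)-E.
$$
The $H_j$ are effective Cartier divisors, and
\begin{equation}\label{eq-H}
H_1\cap\dots\cap H_k=\emptyset,\qquad
H_j\equiv M\text{ over }Z\text{ for every }j.
\end{equation}

The generators of $\mathfrak a$ define a finite $X$-morphism
$$
\nu:Y\to P=\mathbb P_X\Bigl(\bigoplus_j\mathcal O_X(-N_j)\Bigr),
$$
and $H_j$ is the pull-back of the $j$-th coordinate hyperplane. The restriction
$P_V$ of $P$ to $V$ is irreducible of dimension $n-1$. Hence every component of
$E$ maps onto $P_V$, and in particular onto $V$. At the generic point of $V$, we
have
$$
\mathfrak a=(x_1^{m/c_1},\dots,x_k^{m/c_k})
$$
for a regular system of parameters $x_1,\dots,x_k$. The normalized blow-up of
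this ideal is a weighted blow-up, which has one exceptional divisor. Therefore
$\Supp E$ is irreducible.
\end{say}

The following lemma says that $\pi^*(mD)=M+E$ is a Zariski decomposition over
$Z$. It holds whether or not the flop exists.

\begin{lem}\label{lem-zariski}
The divisor $M$ is nef over $Z$, and $-E$ is ample over $Z$. Moreover,
$$
H^0(Y,\mathcal O_Y(lM))=H^0(X,\mathcal O_X(lmD))
$$
for every $l\geq0$.
\end{lem}

\begin{proof}
By \eqref{eq-H}, no curve lies in all the $H_j$. Hence $M$ is nef over $Z$.
Since $-E$ is $\pi$-ample and $-D$ is $f$-ample, $-E-t\pi^*(mD)$ is ample over
$Z$ for $t\gg0$. By adding $tM$, we see that $-(t+1)E$ is ample over $Z$.

For the last assertion, we must show that $\pi^*G\geq lE$ for every $G\in|lmD|$
with $l>0$. Suppose that this fails. Since $\Supp E$ is irreducible, there is a
rational number $a<l$ such that $G'=\pi^*G-aE$ is effective and does not contain
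$\Supp E$. We have
$$
lM\sim_{\mathbb Q}G'+(l-a)(-E).
$$
Let $\Phi$ be an irreducible component of a general fiber of
$\Supp E\to f(V)$, and put $d=\dim\Phi$. The displayed relation shows that
$M|_\Phi$ is big. Since it is also nef, $M^d\cdot\Phi>0$. On the other hand,
$d=n-1-\dim f(V)\geq k$ by \eqref{eq-dim}. So \eqref{eq-H} gives
$$
M^d\cdot\Phi=H_1\cdots H_k\cdot M^{d-k}\cdot\Phi=0.
$$
This is a contradiction.
\end{proof}

\section{Proof of the main results}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Proposition \ref{prop-none}, the flop exists over the complement of the
images of the contracted strata. We may therefore work near a point of $f(V)$
for one contracted stratum $V$, as in \ref{say-local}. We use the notation of
\ref{say-blowup}.

\smallskip
\noindent(2) $\Rightarrow$ (3).
This is Proposition \ref{prop-torsion} for $L=S_j-c_jD$.

\smallskip
\noindent(3) $\Rightarrow$ (1).
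After shrinking $Z$ and replacing $m$ with a multiple, we have $N_j\sim mD$ for
every $j$. Then $H_1,\dots,H_k$ are members of $|M|$ without a common point, so
they define a morphism
$$
\varphi:Y\to Z\times\mathbb P^{k-1}.
$$
Let $Y\to X^+\to Z\times\mathbb P^{k-1}$ be its Stein factorization. Then $X^+$
is normal, and it is projective and birational over $Z$. The only prime divisor
on $Y$ which is exceptional over $Z$ is $\Supp E$. Its image under $\varphi$
lies in $f(V)\times\mathbb P^{k-1}$, which has dimension at most $n-2$ by
\eqref{eq-dim}. Thus $X^+\to Z$ is small. The strict transform of $mD$ on $X^+$
is the push-forward of $M$, so it is linearly equivalent to the pull-back of a
hyperplane of $\mathbb P^{k-1}$. It is therefore Cartier and ample over $Z$.
Hence $X^+\to Z$ is the $D$-flop.

\smallskip
\noindent(1) $\Rightarrow$ (2).
We choose $m$ so divisible that $R(X/Z,mD)$ is generated in degree one. We first
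show that $|M|$ is free. Let $\mathfrak b$ be its base ideal. By Lemma
\ref{lem-zariski}, the base ideal of $|lM|$ is $\mathfrak b^l$ for every
$l\geq1$. Let $w$ be a divisorial valuation with a center on $Y$, and let
$\delta>0$ be a rational number. By Lemma \ref{lem-zariski} again, $M-\delta E$
is ample. So $|l(M-\delta E)|$ is free when $l$ is large and divisible, and hence
$$
l\,w(\mathfrak b)=w(\mathfrak b^l)\leq l\delta\,w(E).
$$
Letting $\delta\to0$, we get $w(\mathfrak b)=0$. Since $w$ is arbitrary,
$\mathfrak b=\mathcal O_Y$.

We now fix $j$. The coordinate hyperplanes with indices different from $j$ cut
out a section $\Sigma\simeq V$ of $P_V\to V$. Since $\nu$ maps $\Supp E$ onto
$P_V$, there is an irreducible component $V'$ of $\nu^{-1}(\Sigma)$ such that
$V'\to V$ is finite and surjective. By \eqref{eq-H}, $V'$ is disjoint from
$H_j$. Since $M=\pi^*(mD-N_j)+H_j$, we obtain
$$
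\mathcal O_Y(M)|_{V'}\simeq\pi^*\mathcal O_X(mD-N_j)|_{V'}.
$$
This line bundle has a nonzero section because $|M|$ is free. As $V$ is normal,
the norm of this section is a nonzero section of $\mathcal O_V(e(mD-N_j))$,
where $e=\deg(V'/V)$. Its zero divisor is effective and numerically trivial over
$f(V)$, so it does not meet a general fiber of $V\to f(V)$. Hence
$e(mD-N_j)|_{V_\eta}\sim0$. This is (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-exist}]
Case (a) is Proposition \ref{prop-none}. In case (b), the Picard scheme of
$V_\eta$ is zero-dimensional. So every numerically trivial line bundle on
$V_\eta$ is torsion, and condition (2) of Theorem \ref{thm-main} holds.

In case (c), we apply Lemma \ref{lem-lift} with $L=0$ and $i=2$. It shows that
$R^1f_*\mathcal O_X\to R^1f_*\mathcal O_V$ is surjective near $f(V)$. Thus (c)
implies (b).

In case (d), a contracted stratum $V$ is a smooth projective curve and is a
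connected component of $\Exc(f)$. By adjunction,
$$
(K_X+\Delta)|_V=K_V+\Delta_V
$$
with $\Delta_V\geq0$, and this divisor has degree zero. So the genus of $V$ is
at most one. By assumption, $V\simeq\mathbb P^1$, and we are in case (b).
\end{proof}

\begin{rem}
Suppose that there is a contracted stratum. By Theorem \ref{thm-main}, $f$ has a
flop with respect to some divisor if and only if
$$
(c_jS_i-c_iS_j)|_{V_\eta}\sim_{\mathbb Q}0
$$
for all $i$ and $j$ and every contracted stratum $V$. In that case, the
$S_1$-flop exists.
\end{rem}

For Theorem \ref{thm-locus}, we need two more known results. In both of them,
$(W,\Theta)$ is a $\mathbb Q$-factorial divisorial log terminal pair with
rational boundary, which is projective over a normal quasi-projective variety
$X$.
\begin{itemize}
\item[(A)] Suppose that $W\to X$ is birational and that
$K_W+\Theta\sim_{\mathbb Q,X}N$, where $N$ is effective and exceptional over
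$X$. Then a minimal model program with ample scaling over $X$ terminates and
contracts $N$ \cite[Theorem 3.4]{birkar}.
\item[(B)] Suppose that $(W,\Theta)$ has a good minimal model over a nonempty
open subset $U\subset X$ which meets the image of every stratum of
$\lfloor\Theta\rfloor$. Then it has a good minimal model over $X$
\cite[Theorem 1.1]{hx}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm-locus}]
We remove from $X$ the log canonical centers which are disjoint from $U$. Then
$U$ meets every log canonical center, and we must prove that $U=X$. Note that
$U$ contains the smooth locus of $X$. We may assume that $X$ is affine. After
replacing $D$ with a multiple, we may also assume that $D$ is a Weil divisor and
that $\bigoplus_l\mathcal O_U(lD)$ is generated in degree one. Let $Q\to U$ be
its relative $\Proj$. By \cite[Lemma 6.2]{km}, $Q$ is normal and $Q\to U$ is
small.

We take a projective log resolution $g:W\to X$ of $(X,\Delta)$ such that the
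fractional ideal $\mathcal O_X(D)\cdot\mathcal O_W$ is invertible, and we write
it as $\mathcal O_W(M)$. Then $g_*M=D$ and $|M|$ is free. Over $U$, the morphism
$g$ factors through $Q$, and $\mathcal O_W(M)$ is the pull-back of
$\mathcal O_Q(1)$.

We put
$$
\Theta=g_*^{-1}\Delta+\sum_Fb_FF,
$$
where $F$ runs over the $g$-exceptional prime divisors. Here $b_F=1$ if
$a(F,X,\Delta)=-1$. Otherwise, $b_F$ is a rational number with
$\max\{0,-a(F,X,\Delta)\}<b_F<1$. Then
$$
K_W+\Theta=g^*(K_X+\Delta)+N,
$$
where $N$ is effective and its components are the exceptional divisors $F$ with
$a(F,X,\Delta)>-1$. Every stratum of $\lfloor\Theta\rfloor$ maps onto a log
canonical center of $(X,\Delta)$, so its image meets $U$.

We claim that, for a small rational number $\varepsilon>0$,
\begin{equation}\label{eq-sections}
H^0(X,\mathcal O_X(lD))
=H^0\bigl(W,\mathcal O_W(\lfloor l(M+\varepsilon^{-1}N)\rfloor)\bigr)
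\end{equation}
for every $l\geq0$. The inclusion $\supset$ follows by pushing forward. For the
other inclusion, we fix a Cartier divisor $C\geq D$ on $X$ and choose
$0<\varepsilon<1$ so small that
$$
\mult_F(M+\varepsilon^{-1}N)\geq\mult_Fg^*C
$$
for every component $F$ of $N$. Let $s$ be a nonzero rational function in
$H^0(X,\mathcal O_X(lD))$. Since $\operatorname{div}_W(s)+lg^*C\geq0$, the
required inequality holds along the components of $N$. Every other prime divisor
on $W$ has a center on $X$ which meets $U$. Over $U$, we have
$\mathcal O_X(lD)=\mathcal O_X(D)^l$. Hence $\operatorname{div}_W(s)+lM\geq0$
along these divisors. This proves \eqref{eq-sections}.

Let $G\in|M|$ be general. Then $(W,\Theta+\varepsilon G)$ is divisorial log
terminal, the round-down of its boundary is $\lfloor\Theta\rfloor$, and
$$
K_W+\Theta+\varepsilon G\sim_{\mathbb Q,X}\varepsilon M+N.
$$
Over $Q$, this divisor is $\mathbb Q$-linearly equivalent to $N$, which is
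exceptional over $Q$ because $Q\to U$ is small. By (A), a minimal model program
over $Q$ contracts $N$. On the resulting model, the log canonical divisor is
$\mathbb Q$-linearly equivalent over $U$ to $\varepsilon$ times the pull-back of
$\mathcal O_Q(1)$. So this model is a good minimal model over $U$. By (B), the
pair $(W,\Theta+\varepsilon G)$ has a good minimal model over $X$, and its
relative log canonical algebra is finitely generated. By \eqref{eq-sections}, a
Veronese subalgebra of $\bigoplus_l\mathcal O_X(lD)$ is finitely generated.
Hence so is the whole algebra, and $U=X$.
\end{proof}

\section{Examples}\label{sec5}

\begin{say}[A common construction]\label{say-total}
Let $V$ be a smooth projective variety of positive dimension with $K_V\sim0$,
and let $L_1,\dots,L_k$ be ample divisors on $V$, where $k\geq2$. Let
$p:X\to V$ be the total space of $\bigoplus_j\mathcal O_V(-L_j)$, and let
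$S_1,\dots,S_k$ be its coordinate hyperplanes. Then $S_j\sim-p^*L_j$. The
divisor $\Delta=\sum_jS_j$ is simple normal crossing, and $K_X+\Delta\sim0$. The
morphism
$$
f:X\to Z=\Spec H^0(X,\mathcal O_X)
$$
is projective. It contracts the zero section to a point and is an isomorphism
elsewhere. So $f$ is small and $\rho(X/Z)=\rho(V)$.

For an ample divisor $L$ on $V$, we put $D=-p^*L$. Then (ii) holds, and
\begin{equation}\label{eq-ring}
R(X/Z,D)=\bigoplus_{m,a_1,\dots,a_k\geq0}
H^0\Bigl(V,\mathcal O_V\Bigl(\sum_ja_jL_j-mL\Bigr)\Bigr).
\end{equation}
\end{say}

The first example shows that the $k$ conditions in Theorem \ref{thm-main} (2)
are independent.

\begin{ex}[{cf.~\cite[Exercise 96]{kollar-ex} and
\cite[Example 7.7]{fujino-remarks}}]
Let $V$ be an abelian variety with $\rho(V)=1$ and let $L$ be ample. We choose
arbitrary $P_1,\dots,P_k\in\Pic^0(V)$ and put $L_j=L+P_j$ in \ref{say-total}.
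Then (i)--(iii) hold, the zero section is the only contracted stratum, and
$$
(S_j-D)|_V\sim-P_j.
$$
So the $D$-flop exists if and only if every $P_j$ is torsion. When $V$ is an
elliptic curve and $k=2$, this is a smooth version of Koll\'ar's example.
\end{ex}

The next two examples prove Theorem \ref{thm-sharp}.

\begin{ex}\label{ex-k3}
Let $V\subset\mathbb P^2\times\mathbb P^2$ be a very general complete
intersection of divisors of bidegrees $(1,1)$ and $(2,2)$. By \cite{wehler}, $V$
is a $K3$ surface whose Picard group is freely generated by the two hyperplane
classes $h_1$ and $h_2$, and
$$
(xh_1+yh_2)^2=2\bigl((x+2y)^2-3y^2\bigr).
$$
This form represents neither $-2$ nor, nontrivially, $0$. So a nonzero divisor
class on $V$ is effective if and only if it is ample, and this happens if and
only if it has positive square and positive intersection with $h_1$. The first
projection $V\to\mathbb P^2$ is a double cover. Its involution $\iota$ satisfies
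$$
\iota^*h_1=h_1,\qquad\iota^*h_2=4h_1-h_2.
$$

We apply \ref{say-total} with $k=2$, $L_1=h_2$, $L_2=\iota^*h_2$, and $L=h_1$.
Then $X$ is a smooth fourfold and $\rho(X/Z)=2$. By the Kodaira vanishing theorem
and $H^1(V,\mathcal O_V)=0$, we have
$$
H^1(X,\mathcal O_X)=\bigoplus_{a_1,a_2\geq0}
H^1(V,\mathcal O_V(a_1L_1+a_2L_2))=0.
$$

Suppose that the ring \eqref{eq-ring} is finitely generated. Then so is its part
with $a_2=0$, which is a quotient ring. This part is a domain, so its degrees
form a finitely generated semigroup. This semigroup is
$$
\{(a,m)\in\mathbb Z_{\geq0}^2\mid H^0(V,\mathcal O_V(ah_2-mh_1))\ne0\},
$$
and its nonzero elements are exactly the pairs with
$$
a>(2+\sqrt3)\,m.
$$
The ratio $m/a$ has no maximum on this set, so the semigroup is not finitely
generated. Hence the $D$-flop does not exist. This proves Theorem
\ref{thm-sharp} (a).
\end{ex}

\begin{ex}
We keep the notation of Example \ref{ex-k3}. The involution $\iota$ lifts to an
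involution of $X$ which exchanges $S_1$ and $S_2$, and this lift descends to
$Z$. We let $\mu_2$ act on $X$ and $Z$ in this way and on $\mathbb G_m$ by
$t\mapsto-t$. We put
$$
f':X'=(X\times\mathbb G_m)/\mu_2\longrightarrow
Z'=(Z\times\mathbb G_m)/\mu_2.
$$
Both actions are free. So $X'$ is a smooth fivefold, and $f\times\mathrm{id}$ is
an \'etale base change of $f'$. In particular, $f'$ is small and
$R^1f'_*\mathcal O_{X'}=0$. The image $\Delta'$ of $\Delta\times\mathbb G_m$ is
an irreducible normal crossing divisor with $K_{X'}+\Delta'\equiv_{f'}0$. Since
$h_1$ comes from $V/\iota=\mathbb P^2$, the divisor $D$ descends to a divisor
$D'$ on $X'$, and $-D'$ is $f'$-ample.

The nontrivial fibers of $f'$ are copies of $V$, and they form one connected
family. The pull-back of any divisor on $X'$ is $\mu_2$-invariant, so its
numerical class on $V$ is $\iota$-invariant. The invariant classes are the
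multiples of $h_1$. Thus $\rho(X'/Z')=1$.

If $R(X'/Z',D')$ were finitely generated, then so would be its \'etale base
change $R(X/Z,D)\otimes\mathbb C[t,t^{-1}]$. Setting $t=1$ would contradict
Example \ref{ex-k3}. Hence the $D'$-flop does not exist. This proves Theorem
\ref{thm-sharp} (b).
\end{ex}

\begin{thebibliography}{99}

\bibitem{bfmt}
B.~Bakker, S.~Filipazzi, M.~Mauri, J.~Tsimerman,
Baily--Borel compactifications of period images and the b-semiampleness
conjecture of Prokhorov and Shokurov, preprint (2025).

\bibitem{birkar}
C.~Birkar, Existence of log canonical flips and a special LMMP,
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{115} (2012), 325--368.

\bibitem{bchm}
C.~Birkar, P.~Cascini, C.~D.~Hacon, J.~M\textsuperscript{c}Kernan,
Existence of minimal models for varieties of log general type,
J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem{cutkosky}
S.~D.~Cutkosky, Zariski decomposition of divisors on algebraic varieties,
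Duke Math. J. \textbf{53} (1986), 149--156.

\bibitem{fujino-fund}
O.~Fujino, Fundamental theorems for the log minimal model program,
Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 727--789.

\bibitem{fujino-remarks}
O.~Fujino, Some remarks on the minimal model program for log canonical pairs,
J. Math. Sci. Univ. Tokyo \textbf{22} (2015), 149--192.

\bibitem{fg}
O.~Fujino, Y.~Gongyo, Log pluricanonical representations and the abundance
conjecture, Compos. Math. \textbf{150} (2014), 593--620.

\bibitem{hw}
C.~D.~Hacon, P.~Wang, Termination of the K\"ahler MMP with scaling,
arXiv:2611.29683.

\bibitem{hx}
C.~D.~Hacon, C.~Xu, Existence of log canonical closures,
Invent. Math. \textbf{192} (2013), 161--195.

\bibitem{hx2}
C.~D.~Hacon, C.~Xu, On finiteness of B-representations and semi-log canonical
abundance, Adv. Stud. Pure Math. \textbf{70} (2016), 361--377.

\bibitem{hashizume}
K.~Hashizume, A class of singularity of arbitrary pairs and log
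canonicalizations, Asian J. Math. \textbf{24} (2020), 207--238.

\bibitem{hashizume2}
K.~Hashizume, Full termination of MMP for klt pairs with big boundaries,
arXiv:2609.33679.

\bibitem{kollar-ex}
J.~Koll\'ar, Exercises in the birational geometry of algebraic varieties,
in \emph{Analytic and algebraic geometry}, IAS/Park City Math. Ser.
\textbf{17}, Amer. Math. Soc., 2010, 495--524.

\bibitem{kollar-sing}
J.~Koll\'ar, \emph{Singularities of the minimal model program},
Cambridge Tracts in Math. \textbf{200}, Cambridge University Press, 2013.

\bibitem{km}
J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties},
Cambridge Tracts in Math. \textbf{134}, Cambridge University Press, 1998.

\bibitem{oai1}
OpenAI, Log abundance in characteristic zero, preprint (2026),
github.com/openai/math.

\bibitem{oai2}
OpenAI, B-semiampleness for compact log-smooth K\"ahler fibrations,
preprint (2026), github.com/openai/math.

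\bibitem{wehler}
J.~Wehler, $K3$-surfaces with Picard number $2$,
Arch. Math. (Basel) \textbf{50} (1988), 73--82.

\end{thebibliography}

\end{document}
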